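\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
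\newcommand{\bfI}{\mathbf{I}}
\newcommand{\g}{\widehat{\mathfrak{g}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Nu}{N_{\uparrow}}
\newcommand{\Nd}{N_{\downarrow}}
\newcommand{\wh}{\widehat}
\newcommand{\hgt}{\operatorname{ht}}

\title[Lattice operators on integrable representations]
{Lattice operators on integrable representations of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gautam and Toledano Laredo expressed the quantum Weyl group action of the
coroot lattice as a limit of the Chari--Pressley series. Their result concerns
finite--dimensional representations of untwisted quantum loop algebras, with $q$
not a root of unity. We prove their formula in every affine type, for every $q$
and over every commutative ring, and determine exactly the integrable
representations on which it holds. It is deduced from an identity valid on all
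integrable representations, of any level: a certain product of two
$q$--exponentials has two Gauss decompositions, whose diagonal parts are given
by the two Chari--Pressley series and the lattice operator. On highest weight
representations, this yields a Frenkel--Kac formula whose translation factor
is the quantum Weyl group operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be an affine Kac--Moody algebra with set of nodes
$\wh\bfI=\bfI\sqcup\{0\}$, and $U$ its quantum group. The affine braid group
$B^a$ acts on integrable representations of $U$. It contains the translation
lattice of the affine Weyl group, which has a basis $\{L_i\}_{i\in\bfI}$ and is
the coroot lattice when $\g$ is untwisted.

Although $L_i$ is defined by a long product of $q$--exponentials, Gautam and
Toledano Laredo showed that it can be read off from the commuting loop
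generators of $U$ \cite[Thm.~1.6]{GTL}. They proved that the Chari--Pressley
series are rational, and that $L_i^{-1}$ is a normalised value of one of them
at $z=0$. Their theorem assumes that $\g$ is untwisted, that $q\in\mathbb
C^\times$ is not a root of unity, and that the representation is
finite--dimensional.

\subsection{}
In this paper we remove the first two assumptions, and replace the third by a
condition which is necessary and sufficient. We also give an identity which
takes the place of the abelian formula when that condition fails, in particular
at non--zero level.

\subsection{}\label{i:setup}
Let $\kk$ be a commutative ring and $q\in\kk$ any unit. We consider integrable
representations $V$ over $\kk$ of Lusztig's integral form of $U$. They carry
weight operators $\HH_j$, with $\K_j=q_j^{\HH_j}$. Put $\eps_i=2$ if $\g$ is of
type $A_{2n}^{(2)}$ and $i\in\bfI$ is the node of the shortest simple root, and
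$\eps_i=1$ otherwise.

Let $\Ss\subset\kk[z^{\pm1}]$ be the set of Laurent polynomials whose highest
and lowest coefficients are units, and set
\[\kk(z)=\Ss^{-1}\kk[z^{\pm1}]\qquad\qquad V(z)=\Ss^{-1}V[z^{\pm1}].\]
If $\kk$ is a field, these are the usual rational functions. Expansion at
$z=\infty$ and at $z=0$ embeds $V(z)$ into $V((z^{-1}))$ and $V((z))$. We say
that $L_i$ is \emph{locally finite} on $V$ if each vector is killed by $p(L_i)$
for some $p\in\Ss$.

\subsection{The Chari--Pressley series}
Let $\overline\psi{}_i^{\pm}(z)\in1+z^{\mp1}U[\![z^{\mp1}]\!]$ be the normalised
Cartan currents of $U$. For $q$ an indeterminate, the equations
\[\PP_i^\pm(q_i^{2\eps_i}z)=\overline\psi{}_i^\pm(z)\,\PP_i^\pm(z)\]
have unique solutions with constant term $1$. These series are due to
Chari--Pressley \cite{CP91,CP97}, and to Akasaka \cite{Aka} if $\eps_i=2$. Their
coefficients lie in the integral form, so they act on $V$ for every $\kk$ and
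$q$, even when the equation above no longer determines them. Precise
definitions are given in \ref{ss:CP}.

\subsection{Main result}\label{i:main}

\begin{thm}
Let $\g$ be of any affine type, $V$ an integrable representation of level zero
over $\kk$, and $i\in\bfI$. The following conditions are equivalent.
\begin{enumerate}
\item $L_i$ is locally finite on $V$.
\item $\PP_i^+(z)$ and $\PP_i^-(z)$ are the expansions at $z=\infty$ and $z=0$
of $\kk(z)$--linear automorphisms $P_i^+(z)$, $P_i^-(z)$ of $V(z)$, and
\begin{equation}\label{eq:abelian}
z^{\HH_i/\eps_i}P_i^+(z)=\K_iL_i^{-1}P_i^-(z).
\end{equation}
\end{enumerate}
When they hold, $L_i=\K_i\cdot\big(\lim_{z\to0}z^{\HH_i/\eps_i}P_i^+(z)\big)^{-1}$.

Every integrable representation which is finitely generated over $\kk$ is of
level zero and satisfies these conditions.
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item For $\g$ untwisted, $\kk=\mathbb C$, $q$ of infinite order and
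$\dim V<\infty$, this is \cite[Thm.~1.6]{GTL}. The sign $o(i)^{\HH_i}$ appearing
there comes from the substitution $z\mapsto o(i)z$ in Beck's isomorphism.
\item The theorem covers the restricted specialisation at any root of unity,
and hyperalgebras of twisted and untwisted loop algebras in any characteristic.
The proof in \cite{GTL} does not extend to these cases, since it uses that a
$q^2$--periodic rational function is constant. At roots of unity, the
\emph{eigenvalues} of $\PP_i^\pm(z)$ were studied by Frenkel--Mukhin \cite{FM}.
\item One may enlarge $\kk$ to any commutative ring of endomorphisms of the
representation $V$. The theorem therefore applies directly to representations
in families, such as the equivariant $K$--theory of quiver varieties of finite
type \cite{Nak}.
\item For finitely generated $V$, the proof gives a closed formula for
$P_i^+(z)$ as a Schur complement of a polynomial matrix (Corollary
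\ref{ss:schur}).
\end{enumerate}

\subsection{Arbitrary level}\label{i:gauss}
Fix $i$, drop it from the notation, and write $q$ for $q_i$. The node $i$
determines a pair of root vectors $E_0,E_1$, and a positive multiple $\kappa$
of the level. The operator $L$ raises the weight $H=\HH_i$ by $2\kappa$, so
no abelian formula can hold if $\kappa\neq0$. Set
\[\X=\exp_{q^{-\eps^2}}(z^{-1}E_0)\exp_{q^{-1}}(qE_1K)
\qquad\qquad \zeta=q^{1-\eps}K^{-\eps}z\]
and
\begin{equation}\label{eq:G}
G=L\,z^{(H+\kappa)/\eps}\,q^{-(H+\kappa)(H+\kappa+\eps)/2-H(H+1)/2}.
\end{equation}
In \ref{ss:products} we define ordered products $\Nu^\pm,\Nd^\pm$ of
$q$--exponentials of real root vectors. They are power series in $z^{\mp1}$, and
are unipotent: $\Nu^\pm-1$ raises $H$, and $\Nd^\pm-1$ lowers it. The following
result (Theorem \ref{ss:gauss}) needs no finiteness assumption.

\begin{thm}
On every integrable representation over $\kk$,
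\[\Nd^+\,\X^{-1}=\PP^+(\zeta)\,\Nu^+
\qquad\text{and}\qquad
\Nd^-\,\X^{-1}=G^{-1}\PP^-(q^{\eps\kappa}\zeta)\,\Nu^-.\]
\end{thm}

Thus $\X^{-1}$, which is polynomial in $z^{-1}$ on each vector, has one Gauss
decomposition at $z=\infty$ and another at $z=0$. Theorem \ref{i:main} describes
when the two are expansions of the same rational decomposition.

\subsection{A vertex operator formula}\label{i:FK}
On a highest weight representation, one can form the normally ordered products
$\EE=\Nu^-(\Nu^+)^{-1}$ and $\FF=\Nd^-(\Nd^+)^{-1}$. Let $\EE_r$ be the component
of $\EE$ which raises $H$ by $2r$. Then $\EE_1$ is a Drinfeld current, and for
$q=\eps=1$ one has $\EE_r=\EE_1^r/r!$. We prove in Theorem \ref{ss:FK} that
$\EE_r=0$ for $r>\kappa$, and that
\[\EE_\kappa=\PP^-(q^{\eps\kappa}\zeta)^{-1}\,G\,\PP^+(\zeta).\]
For $\kappa=0$, the left--hand side is $1$, and this is formally
\eqref{eq:abelian}.

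\subsection{Comparison with earlier work}
The first identity in Theorem \ref{i:gauss} is a product form of the
straightening formulae of Garland \cite{Gar}, Chari--Pressley
\cite[Lemma~5.1]{CP97} and Akasaka \cite[\S8]{Aka}. A generating series version
for $\eps=1$ is the main tool of \cite{GTL}. In terms of the Hall algebra of the
Kronecker quiver, it is a Harder--Narasimhan identity (see \cite{Rei,McG}). We
give a short proof which treats both values of $\eps$ together. The new
ingredient is the second identity, which brings in the lattice operator.

For $q=1$, the formula in \ref{i:FK} goes back to Frenkel--Kac \cite{FK} at level
one and to Lepowsky--Primc \cite{LP} at higher level. Its $q$--analogue at level
one is the Frenkel--Jing vertex operator \cite{FJ}. For $U_q(\wh{\mathfrak{sl}}
_2)$ and generic $q$, Ding--Miwa \cite{DM} and Ding--Feigin \cite{DF} obtained
vanishing and vertex operator formulae at higher level for fused products of
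currents, by working in tensor powers of the Fock space. Our formula holds in
all types and for all $q$, and identifies the translation factor with the braid
group operator $L$. We do not compare $\EE_r$ with their fused currents.

\subsection{Idea of the proof}
Suppose that $q=1$ and $\kappa=0$, and let $x_j=\exp(E_j)$, $y_j=\exp(-F_j)$. Then
$L=T_0T_1$, where $T_j=x_jy_jx_j=y_jx_jy_j$. Since $x_0$ commutes with $y_1$, and
$y_0$ with $x_1$,
\[L=x_0\,(y_0y_1)(x_0x_1)\,y_1=y_0\,(x_0x_1)(y_0y_1)\,x_1.\]
So if $\X=x_0x_1$ and $\Y=y_0y_1$, the operators $\X\Y$ and $\Y\X$ are upper and
lower triangular respectively, with the same diagonal part $L$. A spectral
parameter turns this diagonal part into $Lz^{H/\eps}$. Both operators can then
be diagonalised by unipotent ones, by solving an equation of the kind considered
in \cite{ABRR}. The operators $\X$ and $\Y$ intertwine $\X\Y$ and $\Y\X$, so they
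become diagonal too. They turn out to be $\PP^+(z)^{-1}$ and $\PP^-(z)$, and their
product is $Lz^{H/\eps}$. For general $q$ and $\kappa$, the same argument works
once a Gaussian function of the weight is inserted between the exponentials.

\subsection{Outline of the paper}
Section \ref{s:back} contains background material and the reduction to rank one.
The Gauss decompositions are stated in Section \ref{s:lattice} and proved in
Section \ref{s:gauss}. Theorem \ref{i:main} is proved in Section \ref{s:rat}.
Section \ref{s:hw} treats highest weight representations.

\section{Background and notations}\label{s:back}

\subsection{Quantum affine algebras}
We number the nodes of $\g$ as in \cite[\S2.1]{BN}, and denote the simple roots
by $\wh\alpha_j$ and the null root by $\wh\delta$. In type $A_{2n}^{(2)}$ this
means that $\wh\delta=\wh\alpha_0+2\wh\alpha_1+\cdots+2\wh\alpha_n$, so that
$\eps_n=2$. Normalise the invariant form so that the shortest simple roots have
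squared length $2$, and put $q_j=q^{(\wh\alpha_j,\wh\alpha_j)/2}$.

Let $U$ be the Drinfeld--Jimbo algebra over $\QQ(q)$, with generators
$\E_j,\F_j,\K_j^{\pm1}$ for $j\in\wh\bfI$. It is graded by the root lattice. Let
$U^+$ be the subalgebra generated by the $\E_j$. Put $\A=\Z[q^{\pm1}]$, and let
$U_\A$ be the $\A$--subalgebra generated by the $\K_j^{\pm1}$ and the divided
powers $\E_j^{(r)},\F_j^{(r)}$. Let $\Omega$ be the anti--involution with
$\Omega(\E_j)=\F_j$, $\Omega(\K_j)=\K_j^{-1}$ and $\Omega(q)=q^{-1}$.

\subsection{Integrable representations}\label{ss:int}
Let $\kk$ be a commutative $\A$--algebra. An \emph{integrable representation}
over $\kk$ is a unital module $V$ over Lusztig's modified form ${}_\kk\dot U$,
each of whose vectors is killed by $\E_j^{(r)}$ and $\F_j^{(r)}$ for $r\gg0$
\cite[Ch.~31]{Lus}. Thus $V$ is a $U_\A$--module, graded by the integer
eigenvalues of operators $\HH_j$ with $\K_j=q_j^{\HH_j}$. No action of a degree
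operator is required. We use two standard facts.
\begin{itemize}
\item[(F1)] An element of $U$ which acts as zero on all integrable
representations over $\QQ(q)$ is zero \cite[3.5.4]{Lus}.
\item[(F2)] For fixed $j$, each weight vector of $V$ lies in the image of a
homomorphism, for the $j$th copy of quantum $\mathfrak{sl}_2$, from
$\kk\otimes_\A W$ to $V$. Here $W$ is an $\A$--form of a finite--dimensional
representation of $U_{q_j}(\mathfrak{sl}_2)$ \cite[\S31.2]{Lus}.
\end{itemize}

\subsection{Quantum Weyl group}
Let $\T_j$ be Lusztig's operator $T''_{j,1}$. These operators define actions of
$B^a$ on $U_\A$ and on $V$, such that $b(xv)=b(x)b(v)$. The action on $U$ commutes
with $\Omega$, and
\begin{equation}\label{eq:TEF}
\T_j(\E_j)=-\F_j\K_j\qquad\qquad\T_j(\F_j)=-\K_j^{-1}\E_j
\end{equation}
\cite[Ch.~37, 39, 41]{Lus}. Set $\exp_q(x)=\sum_{r\ge0}q^{r(r-1)/2}x^r/[r]_q!$, so
that $\exp_{q^{-1}}(x)^{-1}=\exp_q(-x)$. On $V$, one has
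\begin{equation}\label{eq:triple}
\T_j=\exp_{q_j^{-1}}(q_j^{-1}\E_j\K_j^{-1})\exp_{q_j^{-1}}(-\F_j)
\exp_{q_j^{-1}}(q_j\E_j\K_j)\,q_j^{\HH_j(\HH_j+1)/2}.
\end{equation}
For generic $q$ this is in \cite{Sai}; compare also \cite[5.2.2]{Lus} with
\cite[Prop.~6.3]{GTL}. The general case follows by (F2).

\subsection{The translation lattice}\label{ss:transl}
The extended affine braid group acts on $U_\A$. It contains commuting elements
$Y_i=\T_{t_i}$, $i\in\bfI$, where $t_i$ is the translation denoted by
$\widetilde\omega_i$ in \cite[\S2.1]{BN}. One has
$t_i(\wh\alpha_i)=\wh\alpha_i-d_i\wh\delta$ for some $d_i>0$, and $Y_k$ fixes
$\E_i,\F_i$ if $k\neq i$. We recall the following from \cite[Ch.~3]{Mac} and
\cite{Bec}. If $\eps_i=1$, there is a monomial $Z_i$ in $\{Y_k\}_{k\ne i}$ with
\begin{equation}\label{eq:bern}
\T_i^{-1}Y_i\T_i^{-1}=Y_i^{-1}Z_i\qquad\text{and}\qquad L_i=Y_i^2Z_i^{-1}.
\end{equation}
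For the remaining node, $i=n$ in type $A_{2n}^{(2)}$, and with $Y_0=1$,
\begin{equation}\label{eq:Ln}
L_n=Y_nY_{n-1}^{-1}=\T_{n-1}^{-1}\cdots\T_1^{-1}\,\T_0\,\T_1\cdots\T_{n-1}\,\T_n.
\end{equation}

\subsection{Rank $1$ reduction}\label{ss:rank1}
The next statement is part of the theory of vertex subalgebras
\cite[Prop.~3.8]{Bec}, \cite{Dam,JZ}. We include the argument.

\begin{prop}
For each $i\in\bfI$ there are $b\in B^a$ and $j\in\wh\bfI$ such that
$E_0=b(\E_j)$, $F_0=b(\F_j)$ and $T_0=b\T_jb^{-1}$ have the following properties.
\begin{enumerate}
\item $L_i=T_0\T_i$.
\item If $\alpha_0$ is the weight of $E_0$, then $\alpha_0+\eps_i\wh\alpha_i$ is
a positive multiple of $\wh\delta$.
\item $[E_0,\F_i]=0=[F_0,\E_i]$.
\end{enumerate}
\end{prop}

\begin{proof}
By $\Omega$, only the first relation in (3) needs a proof. Recall that
$\T_w(\E_k)$ and $\T_{w^{-1}}^{-1}(\E_k)$ lie in $U^+$ if $w(\wh\alpha_k)>0$
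\cite[40.1.2]{Lus}.

If $\eps_i=2$, take $b=\T_{n-1}^{-1}\cdots\T_1^{-1}$ and $j=0$. Then (1) is
\eqref{eq:Ln}. The element $E_0\in U^+$ has weight $\wh\delta-2\wh\alpha_n$, which
does not involve $\wh\alpha_n$. So it commutes with $\F_n$.

If $\eps_i=1$, write $Y_i\T_i^{-1}=\T_{t_is_i}=b\tau$, with $b\in B^a$ and $\tau$ a
diagram automorphism, and take $j=\tau(i)$. Then $T_0=Y_i\T_iY_i^{-1}$, and (1)
follows from \eqref{eq:bern}. The element $E_0=\T_{t_is_i}(\E_i)\in U^+$ has weight
$d_i\wh\delta-\wh\alpha_i$. Moreover, $\T_i(E_0)=\T_{s_it_is_i}(\E_i)$ and
$\T_i^{-1}(E_0)=Y_i^{-1}(\E_i)$ both lie in $U^+$. By \cite[38.1.6]{Lus}, $E_0$ is
killed by both skew derivations $r_i$ and ${}_ir$. Hence it commutes with $\F_i$
\cite[3.1.6]{Lus}.
\end{proof}

\emph{From now on $i$ is fixed, $q$ stands for $q_i$, and the subscripts $0,1$
refer to this pair of root vectors.} Thus $E_1,F_1,T_1$ are $\E_i,\F_i,\T_i$, and
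we write
\[K=K_1=\K_i,\quad H=H_1=\HH_i,\quad K_0=b(\K_j),\quad H_0=b\HH_jb^{-1},\quad
L=T_0T_1.\]
We also put $\eps=\eps_i$, $\alpha=\alpha_1=\wh\alpha_i$ and
$\delta=\alpha_0+\eps\alpha$, and rescale the form so that $(\alpha,\alpha)=2$.
Formulae \eqref{eq:TEF} and \eqref{eq:triple} hold for $T_0,T_1$, with
$q_0=q^{\eps^2}$ and $q_1=q$.

The operator $\kappa=H+\eps H_0$ is a positive multiple of the level. Every
integrable representation is the direct sum of the eigenspaces of $\kappa$, so we
shall assume that $\kappa$ is an integer.

\subsection{The series $\PP^\pm(z)$}\label{ss:CP}
For $k\ge1$, let $E_{k\delta-\alpha}$ be the term of weight $k\delta-\alpha$ in
the sequence
\[E_0,\quad T_0(E_1),\quad T_0T_1(E_0),\quad T_0T_1T_0(E_1),\quad\ldots\]
By \ref{ss:transl}, this is the usual root vector $Y_i^k\T_i^{-1}(\E_i)$. Set
\[\psi_k=E_{k\delta-\alpha}E_1-q^{-2}E_1E_{k\delta-\alpha}\qquad\qquad
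\overline\psi{}^+(z)=1+(q-q^{-1})\sum_{k\ge1}\psi_kz^{-k}.\]
The $\psi_k$ commute with each other \cite{Bec,Aka,Dam}. Define
$\PP^+(z)=\sum_{k\geq0}P_k^+z^{-k}$ over $\QQ(q)$ by $P_0^+=1$ and
\begin{equation}\label{eq:diff}
\PP^+(q^{2\eps}z)=\overline\psi{}^+(z)\,\PP^+(z).
\end{equation}
The series $\PP^-(z)=\sum_{k\ge0}P_k^-z^k$ and $\overline\psi{}^-(z)$ are obtained
by applying $\Omega$ and $z\mapsto z^{-1}$. The $P_k^\pm$ lie in $U_\A$ and are
fixed by $L$. These known facts are proved again in Proposition
\ref{ss:straight}.

\section{Lattice operators}\label{s:lattice}

\subsection{Formal series}
Let $\Gamma=\Z\alpha_0\oplus\Z\alpha_1$ and
$\Gamma_+=\Z_{\ge0}\alpha_0+\Z_{\ge0}\alpha_1$. For
$\beta=m\alpha_0+n\alpha_1$, put $K_\beta=K_0^mK_1^n$. Define the \emph{height} by
$\hgt(m\delta+r\alpha)=r$. The product $c=s_0s_1$ of the reflections in
$\alpha_0,\alpha_1$ acts on $\Gamma$ by
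\begin{equation}\label{eq:cox}
c(\beta)=\beta-\tfrac2\eps\hgt(\beta)\,\delta.
\end{equation}
Let $\U_\beta$ be the weight $\beta$ component of $U_\A$. We work with the rings
\[\U=\bigoplus_{\beta\in\Gamma}\U_\beta\qquad\qquad
\wh\U^\pm=\prod_{\beta\in\pm\Gamma_+}\U_\beta.\]

Let $V$ be an integrable representation, $V_n$ the eigenspace $H=n$, and
\[\V=V[z^{\pm1}]\qquad\qquad\VV^\pm=\prod_{n\in\Z}V_n((z^{\mp1})).\]
We let $x\in\U_{m\delta+r\alpha}$ act on $\V$ as $z^{-m}x$. In formulae where $z$
or $\zeta$ is displayed, the coefficients act through $V$. Each element of
$\wh\U^\pm$ then defines a map $\V\to\VV^\pm$, and those of height zero act on
$\VV^\pm$.

\subsection{Gaussians}\label{ss:gaussians}
For $j\in\{0,1\}$ and $x\in\U_\beta$, put
$\ell=2(\alpha_j,\beta)/(\alpha_j,\alpha_j)$ and
\[\gamma(x)=q^{(\beta,\beta)/2}\,xK_\beta\qquad\qquad
\gamma_j(x)=q_j^{-\ell(\ell+1)/2}\,xK_j^{-\ell}.\]
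These are automorphisms of $\U$ which commute with $\Omega$, and $\gamma$ commutes
with $T_j$ and $\gamma_j$. Let $\sigma_j=\gamma T_j\gamma_j$ and
$\theta=\sigma_0\sigma_1$. Then $\theta(\U_\beta)=\U_{c\beta}$, and
\begin{equation}\label{eq:sigma}
\sigma_j(x)=q^{(\beta,\beta)/2}\,q_j^{-\ell(\ell+1)/2}\,T_j(x)K_\beta.
\end{equation}
In particular, \eqref{eq:TEF} gives
\begin{equation}\label{eq:swap}
\gamma^2\sigma_j(E_j)=-F_j\qquad\qquad\gamma^2\sigma_j(F_j)=-E_j.
\end{equation}

These automorphisms are implemented on $\V$ as follows. Let $Q$ act on
$z^{-m}V_n$ as the scalar $q^{\lfloor n^2/4\rfloor+\eps\kappa m}$. Since $K_\delta$
acts as $q^{\eps\kappa}$, we have $QxQ^{-1}=\gamma(x)$. Set
\[G_0=T_0\,z^{H_0}q_0^{-H_0(H_0+1)/2},\qquad G_1=T_1\,q^{-H(H+1)/2},\qquad
G=G_0G_1,\qquad\Lambda=Q^2G.\]
Conjugation by $G_j$ is $T_j\gamma_j$. Also, $G_j$ commutes with $Q$: it changes
the bidegree $(n,m)$ by the reflection $s_j$, which preserves the exponent of
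$Q$. Therefore
\[\Lambda x\Lambda^{-1}=\theta(x)\qquad(x\in\U).\]
On $T_1(V_n)$ one has $H_0=(n+\kappa)/\eps$. Hence $G$ is given by \eqref{eq:G},
and $L(V_n)=V_{n+2\kappa}$. The operators $Q,G,\Lambda$ extend to $\VV^\pm$.

\subsection{Ordered products}\label{ss:products}
Let $x_j=\exp_{q_j^{-1}}(E_j)$ and $y_j=\exp_{q_j^{-1}}(-F_j)$. Define series
$A_r,B_r$, $r\in\Z$, by
\begin{equation}\label{eq:AB}
\begin{aligned}
A_0&=\gamma(x_1)&\qquad A_{-1}&=\gamma^{-1}(y_0)&\qquad A_{r+2}&=\theta^{-1}(A_r)\\
B_0&=x_0&B_{-1}&=\gamma^2(y_1)&B_{r+2}&=\theta(B_r).
\end{aligned}
\end{equation}
Each of them acts on $\V$ as an automorphism, by a finite sum on every vector. We
write $a_r,b_r$ for their arguments, so that $a_0=qE_1K$ and $b_0=E_0$. These are
real root vectors multiplied by monomials in $q,K_0,K_1$.

By \eqref{eq:cox}, the weight of $a_r$ is a positive multiple of
$r\delta+\eps\alpha$, and that of $b_r$ is a positive multiple of
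$(r+1)\delta-\eps\alpha$. These weights lie in $\Gamma_+$ for $r\geq0$ and in
$-\Gamma_+$ for $r<0$. The following products therefore converge in $\wh\U^\pm$:
\[\begin{aligned}
\Nu^+&=\cdots A_2^{-1}A_1^{-1}A_0^{-1}&\qquad\qquad\Nd^+&=\cdots B_2B_1B_0\\
\Nu^-&=\cdots A_{-3}A_{-2}A_{-1}&\Nd^-&=\cdots B_{-3}^{-1}B_{-2}^{-1}B_{-1}^{-1}.
\end{aligned}\]
All terms of $\Nu^\pm-1$ have positive height, and all terms of $\Nd^\pm-1$ have
negative height. Finally, set
\[\X=B_0A_0\qquad\qquad
\M^\pm=\sum_{k\ge0}P_k^\pm\,(q^{\eps-1}K^\eps)^{\pm k}.\]
The series $\M^\pm$ acts as $\PP^\pm(\zeta)$, where $\zeta=q^{1-\eps}K^{-\eps}z$.

\subsection{The two Gauss decompositions}\label{ss:gauss}

\begin{thm}
Let $V$ be any integrable representation over $\kk$, and put
\[M^+=\PP^+(\zeta)\qquad\qquad M^-=G^{-1}\PP^-(q^{\eps\kappa}\zeta).\]
Then, as maps $\V\to\VV^\pm$,
\begin{equation}\label{eq:gauss}
\Nd^\pm\,\X^{-1}=M^\pm\,\Nu^\pm.
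\end{equation}
Moreover, $\Nu^\pm v$ and $\Nd^\pm v$ have finitely many weight components for
every $v\in\V$.
\end{thm}

\section{Proof of Theorem \ref{ss:gauss}}\label{s:gauss}

\subsection{Six exponentials}\label{ss:six}
Let $\Y=Qy_0Qy_1$, an automorphism of $\V$.

\begin{prop}
The following hold on $\V$:
\begin{align}
\X\Y&=\Lambda\,(A_0A_1)^{-1}=(A_{-2}A_{-1})^{-1}\Lambda\label{eq:XY}\\
\Y\X&=(B_1B_0)^{-1}\Lambda=\Lambda\,(B_{-1}B_{-2})^{-1}.\label{eq:YX}
\end{align}
Consequently, as maps $\V\to\VV^\pm$,
\begin{equation}\label{eq:ABRR}
\Nu^\pm\,\X\Y=\Lambda\,\Nu^\pm\qquad\qquad\Nd^\pm\,\Y\X=\Lambda\,\Nd^\pm.
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{eq:triple} reads $G_j=\gamma^{-1}(x_j)\,y_j\,\gamma(x_j)$ on $\V$.
The factor $z^{H_0}$ in $G_0$ appears because $T_0$ reverses the sign of $H_0$.
Since $Q$ commutes with $G_j$, we get $Q^2G_j=x_jQy_jQx_j$. By \eqref{eq:swap},
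conjugation by $Q^3G_j$ interchanges $x_j$ and $y_j$. It fixes $Q$ and $G_j$, so
\[Q^2G_j=x_jQy_jQx_j=y_jQx_jQy_j.\]
By Proposition \ref{ss:rank1}, $y_0$ commutes with $x_1$, and $x_0$ with $y_1$.
As $\X=x_0Qx_1Q^{-1}$, exchanging the two middle factors gives
\begin{align*}
Q^4G&=(y_0Qx_0Qy_0)(x_1Qy_1Qx_1)=y_0Q\cdot\X\Y\cdot Qx_1\\
Q^4G&=(x_0Qy_0Qx_0)(y_1Qx_1Qy_1)=x_0\cdot\Y\X\cdot Q^2y_1.
\end{align*}
Thus $\Lambda=A_{-1}\,\X\Y A_0=B_0\,\Y\X B_{-1}$. Moving $\Lambda$ to either side
by means of \eqref{eq:AB} gives \eqref{eq:XY} and \eqref{eq:YX}. The equations
\eqref{eq:ABRR} follow from these and from
\begin{equation}\label{eq:shift}
\begin{aligned}
\Nu^+&=\theta^{-1}(\Nu^+)\,(A_0A_1)^{-1}&\qquad\Nd^+&=\theta(\Nd^+)\,B_1B_0\\
\Nu^-&=\theta(\Nu^-)\,A_{-2}A_{-1}&\Nd^-&=\theta^{-1}(\Nd^-)\,(B_{-1}B_{-2})^{-1},
\end{aligned}
\end{equation}
which are immediate from the definitions.
\end{proof}

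\subsection{The terms of height $-1$}\label{ss:nu}

\begin{lem}
The component of height $-1$ of $\Nd^+$ is $\nu=\sum_{k\ge1}\nu_k$, where
\[\nu_k=q^{(\eps-1)k}\,E_{k\delta-\alpha}\,K^{\eps k-1}.\]
\end{lem}

\begin{proof}
This component is the sum of those $b_r$, $r\ge0$, which have height $-1$. These
are all the $b_r$ if $\eps=1$, and those with $r$ odd if $\eps=2$. If $\eps=1$, then
$b_0=E_0=\nu_1$. In both cases, \eqref{eq:swap} and \eqref{eq:sigma} give
\[b_1=\sigma_0(E_1)=q^{\eps-1}T_0(E_1)K=\nu_{2/\eps}.\]
If $x$ has weight $k\delta-\alpha=k\alpha_0+(\eps k-1)\alpha$, then
\eqref{eq:sigma} also gives
\[\sigma_1(xK^{\eps k-1})=T_1(x)K_0^k\qquad\qquad
\sigma_0(T_1(x)K_0^k)=q^{\eps-1}L(x)K^{\eps k+1}.\]
Hence $\theta(\nu_k)=\nu_{k+2/\eps}$, and the claim follows by induction.
\end{proof}

\subsection{A straightening formula}\label{ss:straight}

\begin{prop}
The $P_k^\pm$ lie in $U_\A$ and are fixed by $L$. In $\wh\U^+$, one has
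\begin{equation}\label{eq:plus}
\Nd^+\,\X^{-1}=\M^+\,\Nu^+.
\end{equation}
\end{prop}

\begin{proof}
Let $\D=\Nu^+\,\X\,(\Nd^+)^{-1}\in\wh\U^+$. We show that $\D$ has height zero, and
then identify it.

\emph{Step 1.} Substituting \eqref{eq:XY} and \eqref{eq:YX} in
$\X(\Y\X)=(\X\Y)\X$ gives
\[\X\,(B_1B_0)^{-1}=\Lambda\,(A_0A_1)^{-1}\X\,\Lambda^{-1}\]
on every $\V$. The bigrading of $\V$ separates the components of different
weights $\beta\in\Gamma$. By (F1), we therefore have the componentwise equality
\begin{equation}\label{eq:mutation}
\X\,(B_1B_0)^{-1}=\theta\big((A_0A_1)^{-1}\X\big).
\end{equation}
In particular, $\X(B_1B_0)^{-1}$ is supported in $\Gamma_+\cap c\Gamma_+$. The same
is true of $\Nu^+$ and $\theta(\Nd^+)$, by \eqref{eq:shift}. On series with this
support, $\theta^{-1}$ is a ring homomorphism to $\wh\U^+$. Apply it to
\[\D=\Nu^+\cdot\X(B_1B_0)^{-1}\cdot\theta(\Nd^+)^{-1}.\]
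Using \eqref{eq:mutation} and \eqref{eq:shift}, we get
\[\theta^{-1}(\D)=\theta^{-1}(\Nu^+)\cdot(A_0A_1)^{-1}\X\cdot(\Nd^+)^{-1}=\D.\]
So the support of $\D$ is a union of $c$--orbits contained in $\Gamma_+$. By
\eqref{eq:cox}, it lies in $\Z_{\ge0}\delta$.

\emph{Step 2.} Let $\rho$ be the automorphism of $\wh\U^+$ which multiplies
$\U_{m\alpha_0+n\alpha_1}$ by $q^{2n}$. The identity
$\exp_{q^{-1}}(q^2x)=\exp_{q^{-1}}(x)(1+(q^2-1)x)$ gives
$\rho(\X)=\X\,(1+(q^2-1)a_0)$. Substituting $\X=(\Nu^+)^{-1}\D\,\Nd^+$, we find
\[\D^{-1}\,\Nu^+\rho(\Nu^+)^{-1}\,\rho(\D)
=\Nd^+\,\big(1+(q^2-1)a_0\big)\,\rho(\Nd^+)^{-1}.\]
The components of height zero give
\[\D^{-1}\rho(\D)=1+(q^2-1)\big(\nu a_0-a_0\rho(\nu)\big).\]
Since $a_0=qE_1K$ and $\rho(\nu_k)=q^{2(\eps k-1)}\nu_k$, Lemma \ref{ss:nu} yields
\[\nu_ka_0-a_0\rho(\nu_k)=q^{2\eps k-1}\,\psi_k\,(q^{\eps-1}K^\eps)^k.\]
Therefore
\[\D^{-1}=\Big(1+(q-q^{-1})\sum_{k\ge1}q^{2\eps k}\,\psi_k\,(q^{\eps-1}K^\eps)^k\Big)
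\,\rho(\D^{-1}).\]
On weight $k\delta$, $\rho$ is multiplication by $q^{2\eps k}$. So this equation
has a unique solution over $\QQ(q)$ of height zero and constant term $1$. By
\eqref{eq:diff}, $\M^+$ is such a solution. Thus $\M^+=\D^{-1}$, which proves
\eqref{eq:plus} and shows that $P_k^+\in U_\A$.

Finally, \eqref{eq:sigma} gives $\theta(P_k^+K^{\eps k})=L(P_k^+)K^{\eps k}$, so
$\theta(\D)=\D$ implies $L(P_k^+)=P_k^+$. The statements about $P_k^-$ follow by
applying $\Omega$.
\end{proof}

\subsection{End of the proof}
Equation \eqref{eq:plus} is the $+$ case of \eqref{eq:gauss}. For the $-$ case,
note that $\Omega(x_j)=y_j^{-1}$. Since $\Omega$ is an involution which commutes
with $\gamma$ and $\theta$, it follows from \eqref{eq:AB} that
\[\Omega(A_r)=\gamma^{-1}(B_{-1-r})^{-1}\qquad\qquad
\Omega(B_r)=\gamma(A_{-1-r})^{-1}\]
for all $r\in\Z$. Hence
\[\Omega(\Nu^+)=\gamma^{-1}(\Nd^-)^{-1},\qquad\Omega(\Nd^+)=\gamma(\Nu^-)^{-1},
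\qquad\Omega(\X^{-1})=y_0\,\gamma(y_1).\]
Also $\Omega(\M^+)=\M^-$. Applying $\Omega$ to \eqref{eq:plus}, we obtain
\[\gamma^{-1}(\Nd^-)\;y_0\,\gamma(y_1)=\M^-\,\gamma(\Nu^-)\]
in $\wh\U^-$. As an identity of maps $\V\to\VV^-$, this says that
$\Nd^-\Y=Q\M^-Q\,\Nu^-$. On the other hand, \eqref{eq:ABRR} gives
$\Nd^-\X^{-1}=\Lambda^{-1}\Nd^-\Y$. Thus
\[\Nd^-\X^{-1}=G^{-1}\,Q^{-1}\M^-Q\;\Nu^-.\]
The automorphism $\gamma^{-1}$ multiplies $\U_{-k\delta}$ by $K_\delta^k$, which
acts as $q^{\eps\kappa k}$. So $Q^{-1}\M^-Q$ acts as
$\PP^-(q^{\eps\kappa}\zeta)$, and \eqref{eq:gauss} follows.

When applied to $v\in\V$, the left--hand side of \eqref{eq:gauss} has weights
bounded above, and the right--hand side has weights bounded below. Since $\X$ is
an automorphism of $\V$, and $M^\pm$ is invertible and shifts weights by a
constant, the last assertion of the theorem follows.\qed

\section{Proof of Theorem \ref{i:main}}\label{s:rat}

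Throughout this section $\kappa=0$. Then $H=-\eps H_0$ is divisible by $\eps$, the
operator $Q$ commutes with $z$, and \eqref{eq:G} becomes
\begin{equation}\label{eq:G0}
G=L\,\zeta^{H/\eps}K^{-1}.
\end{equation}
We call a pair $f^\pm\in V((z^{\mp1}))$ \emph{rational} if $f^+$ and $f^-$ are the
expansions of one element of $V(z)$. Rational pairs form a
$\kk[z^{\pm1}]$--module stable under $L$.

\subsection{Rationality of the unipotent factors}\label{ss:ratN}

\begin{lem}
Assume that $L$ is locally finite. For $r\geq0$, let $N_r^\pm$ be the component
of height $r$ of $\Nu^\pm$, or the component of height $-r$ of $\Nd^\pm$. Then the
pair $N_r^\pm v$ is rational for every $v\in\V$.
\end{lem}

\begin{proof}
We use induction on $r$, starting from $N_0^\pm=1$. Let $W=\X\Y$ in the first
case, and $W=\Y\X$ in the second. By \eqref{eq:XY} and \eqref{eq:YX},
$W=\Lambda+\sum_{s\geq1}W_s$, where $W_s$ is a $\kk[z^{\pm1}]$--linear endomorphism
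of $\V$ of height $s$, respectively $-s$. Equation \eqref{eq:ABRR} gives
\[\Lambda N_r^\pm-N_r^\pm\Lambda=\sum_{s<r}N_s^\pm W_{r-s}.\]
On $V_n$, the operator $\Lambda$ is $z^{n/\eps}L$ times a power of $q$. For
$r\ge1$ we therefore have, on $V_n$,
\[tL\,N_r^\pm-N_r^\pm L=R^\pm.\]
Here $t=q^az^d$, with $d=2r/\eps$ in the first case and $d=-2r/\eps$ in the
second. By induction, the pair $R^\pm v$ is rational for all $v\in V_n$.

Let $v\in V_n$, and choose a polynomial $p\in\Ss$ with $p(0)\ne0$ and $p(L)v=0$.
From
\[(tL)^kN_r^\pm-N_r^\pm L^k=\sum_{l=0}^{k-1}(tL)^lR^\pm L^{k-1-l}\]
we see that the pair $p(tL)N_r^\pm v$ is rational. Let $w\in V(z)$ be the
corresponding element. Choose a monic polynomial $p'$, with $p'(0)$ a unit, such
that $p'(L)$ kills the finitely many coefficients of a numerator of $w$.

The algebra $\kk[t][x]/(p'(x))$ is free of finite rank over $\kk[t]$, and $x$ is a
unit in it. Let $\Delta(t)\in\kk[t]$ be the norm of $p(tx)$. Its highest and
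lowest coefficients are units, so $\Delta(t)\in\Ss$, as $d\ne0$. By the
Cayley--Hamilton theorem, $\Delta(t)\equiv p(tx)h(t,x)$ modulo $p'(x)$ for some
polynomial $h$. Then
\[w'=\Delta(t)^{-1}h(t,L)\,w\in V(z)\]
satisfies $p(tL)w'=w$. The extreme coefficients in $z$ of $p(tL)$ are invertible,
so $p(tL)$ is injective on $V((z^{\mp1}))$. Hence $N_r^\pm v$ are the two
expansions of $w'$.
\end{proof}

\subsection{Proof of (1)$\Rightarrow$(2)}
Equation \eqref{eq:gauss} can also be written
$\Nu^\pm\X=(M^\pm)^{-1}\Nd^\pm$. Since $\kappa=0$, the operators $M^\pm$ preserve
weights. Denote components of height $r$ by a subscript $r$. The components of
height zero of the two forms of \eqref{eq:gauss} are
\[M^\pm v=\sum_{r\ge0}(\Nd^\pm)_{-r}\,(\X^{-1})_r\,v\qquad\qquad
(M^\pm)^{-1}v=\sum_{r\ge0}(\Nu^\pm)_r\,\X_{-r}\,v.\]
Both sums are finite for $v\in\V$, so both pairs are rational by Lemma
\ref{ss:ratN}. Thus $M^+$ and $M^-$ are the expansions of a single automorphism of
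$V(z)$. By \eqref{eq:G0},
\[M^+=\PP^+(\zeta)\qquad\qquad M^-=\zeta^{-H/\eps}KL^{-1}\PP^-(\zeta).\]
On each $V_n$, $\zeta$ is a unit multiple of $z$. After rescaling the variable, we
obtain an automorphism $P^+(z)$ of $V(z)$ which expands to $\PP^+(z)$ at $\infty$,
and to $z^{-H/\eps}KL^{-1}\PP^-(z)$ at $0$. Define $P^-(z)$ by \eqref{eq:abelian}.
This proves (2). The formula for $L$ follows, since $\PP^-(0)=1$.

\subsection{Proof of (2)$\Rightarrow$(1)}
Let $v\in V_n$. The operators $P_k^+$ and $L^{\pm1}$ commute with each other. Let
$R$ be the quotient of the $\kk$--algebra they generate by the annihilator of
$v$. Choose a monic $s\in\Ss$ such that $sP^+(z)^{\pm1}v\in V[z^{\pm1}]$. Expanding
at $\infty$ shows that
\[f_\pm=s\,\PP^+(z)^{\pm1}\]
are monic Laurent polynomials with coefficients in $R$. Their product is $s^2$,
which has coefficients in $\kk$. Hence the coefficients of $f_\pm$ are integral
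over $\kk$ \cite[Ch.~5, Ex.~8]{AM}.

Now expand at $0$ and use \eqref{eq:abelian}. The lowest coefficient of $f_\pm$ is
found to be $L^{\mp1}$ times a unit of $\kk$. So $L$ and $L^{-1}$ are integral in
$R$. In other words, $v$ is killed by $p_1(L)$ and $p_2(L)$, for polynomials $p_1$
and $p_2$ such that $p_1$ is monic and $p_2(0)=1$. For large $N$, the polynomial
$z^Np_1+p_2$ lies in $\Ss$, which proves (1).

\subsection{Finitely generated representations}\label{ss:schur}
Let $V$ be finitely generated over $\kk$, of any level. It has finitely many
weights, and $L(V_n)=V_{n+2\kappa}$, so its level is zero. The Cayley--Hamilton
theorem, applied to $L$ and $L^{-1}$, provides polynomials $p_1,p_2$ as above.
Thus $L$ is locally finite. This completes the proof of Theorem \ref{i:main}.\qed

\smallskip
Write $g=\X^{-1}=\exp_q(-qE_1K)\exp_{q_0}(-z^{-1}E_0)$, a polynomial in $z^{-1}$.
Decompose it into blocks with respect to $V_n$, $V_>=\bigoplus_{m>n}V_m$ and
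$\bigoplus_{m<n}V_m$.

\begin{cor}
If $V$ is finitely generated, the block $g_{>,>}$ is invertible over $\kk(z)$, and
\[P^+(\zeta)|_{V_n}=g_{n,n}-g_{n,>}\,(g_{>,>})^{-1}g_{>,n}.\]
\end{cor}

\begin{proof}
By \eqref{eq:gauss} and Lemma \ref{ss:ratN}, $g=\Nd^{-1}P^+(\zeta)\Nu$ on $V(z)$,
where $\Nd$ and $\Nu$ are unipotent, and lower and raise weights respectively. The
compression of $g$ to $V_>\oplus V_n$, or to $V_>$, is the product of the
compressions of these three factors. So $g_{>,>}$ is invertible, and its Schur
complement is $P^+(\zeta)|_{V_n}$.
\end{proof}

\section{Highest weight representations}\label{s:hw}

\subsection{Normally ordered products}
Assume that each vector of the integrable representation $V$ is killed by
$\U_\beta$ for all but finitely many $\beta\in\Gamma_+$. This holds for highest
weight representations, over any $\kk$. Then $\wh\U^+$ acts on $\V$, and we can
define maps $\V\to\VV^-$ by
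\begin{align*}
\EE&=\Nu^-(\Nu^+)^{-1}=\cdots A_{-2}A_{-1}A_0A_1\cdots\\
\FF&=\Nd^-(\Nd^+)^{-1}=\cdots B_{-2}^{-1}B_{-1}^{-1}B_0^{-1}B_1^{-1}\cdots
\end{align*}
Let $\EE_r$ be the component of $\EE$ of height $r$, and $\FF_r$ the component of
$\FF$ of height $-r$. Both vanish for $r<0$, and $\EE_0=\FF_0=1$.

\subsection{The Frenkel--Kac formula}\label{ss:FK}

\begin{thm}
For every $r\in\Z$,
\[\FF_{\kappa-r}\,\PP^+(\zeta)=G^{-1}\,\PP^-(q^{\eps\kappa}\zeta)\,\EE_r,\]
where $G$ is given by \eqref{eq:G}. In particular, $\EE_r=\FF_r=0$ for $r>\kappa$,
and
\[\EE_\kappa=\PP^-(q^{\eps\kappa}\zeta)^{-1}\,G\,\PP^+(\zeta)\qquad\qquad
\FF_\kappa=G^{-1}\,\PP^-(q^{\eps\kappa}\zeta)\,\PP^+(\zeta)^{-1}.\]
\end{thm}

\begin{proof}
All the factors in \eqref{eq:plus} are automorphisms of $\V$, so
$\X^{-1}(\Nu^+)^{-1}=(\Nd^+)^{-1}M^+$. Composing the $-$ case of \eqref{eq:gauss}
with $(\Nu^+)^{-1}$ therefore gives $\FF M^+=M^-\EE$. The operator $M^+$ preserves
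$H$, and $M^-$ lowers it by $2\kappa$. Comparing weight components gives the first
formula. The others are the cases $r>\kappa$, $r<0$, $r=\kappa$ and $r=0$.
\end{proof}

\begin{rem}
If $x$ has weight $k\delta+\alpha$, then \eqref{eq:sigma} gives
$\theta(xK^{\eps k+1})=q^{-3-\eps}L(x)K^{\eps k-1}$. It follows that
\[\EE_1=q\sum_{k\in\Z}\zeta^{-k}\,E_{k\delta+\alpha}\,K,\]
where $E_{k\delta+\alpha}$ runs over the $L$--orbit of $E_1$ and, if $\eps=1$, that
of $T_0(E_0)$. This is a Drinfeld current. For $\kappa=1$, the theorem thus writes
that current as a vertex operator, with the lattice operator $L$ as its
translation factor.
\end{rem}

\end{document}
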